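\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\sT}{\mathfrak{T}}
\newcommand{\sU}{\mathfrak{U}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Cause}{\mathsf{Cause}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\MCause}{\cM_{[\Cause]}}
\newcommand{\Until}{\,\mathrm{U}\,}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\Ende}{\hfill$\lhd$}

\begin{document}

\title{On refuting probability-raising causality\\ in Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the main results of Baier, Funke, Piribauer and Ziemek on global probability-raising causes in Markov decision processes. These results bound the complexity of checking such causes and the memory needed to refute them. We obtain both from one observation: once the behavior after the cause is fixed, a refuting scheduler can be chosen memoryless, with a single choice between two actions as its only randomization. This yields membership in coNP, hence in PSPACE, and refutation with two memory cells. The proof uses the Bellman equation for discounted payoffs and a quadratic polynomial in one variable.
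\end{abstract}

\section{Introduction}

When a probabilistic system fails, one would like to know which of its states brought the failure about. According to the probability-raising principle, a cause precedes its effect and makes it more likely. Baier, Funke, Piribauer and Ziemek \cite{BFPZ22} carried this principle over to Markov decision processes (MDPs). A \emph{global probability-raising (GPR) cause} in their sense is a set of states $\Cause$ such that, besides a minimality condition,
\[
\Prob(\Diamond\Eff \mid \Diamond\Cause) \ > \ \Prob(\Diamond\Eff)
\]
holds under every scheduler that reaches $\Cause$ with positive probability. This requirement is not linear in the reachability probabilities. It can hold for all deterministic schedulers and still fail for a randomized one.

The two main results on this notion \cite[Section 4.2]{BFPZ22} are the following. Here $\MCause$ is the MDP in which the effect probability is minimized from each cause state.
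\begin{description}
\item[(R1)] GPR causes can be checked in polynomial space. The journal version \cite[Theorem 4.11]{BPZ24} improves this bound to coNP.
\item[(R2)] If the inequality fails under some scheduler, it fails under a memoryless randomized scheduler for $\MCause$, and under a scheduler with two memory cells for the original MDP.
\end{description}
The existing proofs pass to the quotient by maximal end components (MECs) and describe its schedulers by a quadratic constraint system over expected frequencies. Result (R1) then needs a complexity bound for that system, and (R2) needs a way back from the quotient.

\medskip\noindent\textbf{Contributions.}
We prove (R1), with the coNP bound, and (R2) by a single argument that applies directly to arbitrary MDPs. It has two steps. A Lagrange multiplier replaces any refuting scheduler by a mixture of two memoryless deterministic schedulers that differ in at most one state (Section~\ref{sec:adjacent}). The formula for the covariance of a mixture then turns this pair into a memoryless refuting scheduler with an explicit rational description (Section~\ref{sec:covariance}). That scheduler is both the witness for (R2) and the certificate for (R1). Table~\ref{tab:compare} compares the proofs.

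\begin{table}[t]
\centering
\caption{Proofs of (R1) and (R2)}
\label{tab:compare}
\begin{tabular}{l||l|l}
 & \ \cite{BFPZ22,BPZ24} & \ this paper\\
\hline\hline
bound & \ PSPACE, later coNP & \ coNP\\
end components \ & \ MEC-quotient and lifting & \ no transformation\\
arithmetic & \ multivariate quadratic system \ & \ vertex of a parabola\\
witness in $\MCause$ \ & \ memoryless & \ memoryless, one random state
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of \cite{BFPZ22}. An MDP $\cM=(S,\Act,P,\init)$ has finitely many states and actions, rational transition probabilities $P(s,\alpha,s')$, and an initial state $\init$. The actions enabled in $s$ form the set $\Act(s)$. States without enabled actions are \emph{terminal}, and $\Term$ is the set of these states. A \emph{scheduler} assigns a distribution over $\Act(s)$ to each finite path that ends in a non-terminal state $s$. It is \emph{MR} (memoryless randomized) if the distribution depends only on $s$, and \emph{MD} if it is also deterministic. We write $\Prob^{\sS}_{\cM}$ for the measure on maximal paths from $\init$ under $\sS$, and use $\Diamond$ and $\mathrm{U}$ for ``eventually'' and ``until''.

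Two textbook facts are used freely \cite[Chapter 10]{BK08}. Reachability probabilities in finite Markov chains are computable in polynomial time. So are the minimal reachability probabilities $\Prob^{\min}_{\cM,s}(\Diamond X)$ in MDPs, and one MD-scheduler attains them from all states $s$.

A \emph{weight} is a function $r\colon\Term\to\mathbb{R}$. For $0<\beta\leq 1$, a path that ends in $u\in\Term$ after $n$ steps has payoff $\beta^n r(u)$, and an infinite path has payoff $0$. Let $r^{\sS}_\beta(s)$ be the expected payoff from $s$ under $\sS$. It is linear in $r$, and its absolute value is at most $\|r\|=\max_u|r(u)|$. We put
\[
r^{\sS}_\beta=r^{\sS}_\beta(\init),
\qquad
r^{\sS}=r^{\sS}_1=\sum_{u\in\Term} r(u)\cdot\Prob^{\sS}_{\cM}(\Diamond u).
\]
For each fixed $\sS$, dominated convergence gives $r^{\sS}_\beta\to r^{\sS}$ as $\beta\to1$.

For fixed $\beta<1$, call $\sT$ \emph{optimal for $r$} if $r^{\sT}_\beta(s)\geq r^{\sS}_\beta(s)$ for all schedulers $\sS$ and all states $s$. The next lemma is the basic result of discounted dynamic programming \cite[Chapter 6]{Put94}. Its short proof is recalled in the appendix.

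\begin{lemma}[Bellman optimality]
\label{lem:bellman}
For each $\beta<1$ and weight $r$ there are nonempty sets $A(s)\subseteq\Act(s)$, $s\notin\Term$, such that an MD-scheduler $\sT$ is optimal for $r$ iff $\sT(s)\in A(s)$ for all $s\notin\Term$.
\end{lemma}

\section{Global probability-raising causes}
\label{sec:GPR}

Fix an MDP $\cM$, a nonempty set $\Eff$ of terminal states with $\init\notin\Eff$, and a nonempty set $\Cause\subseteq S\setminus\Eff$.

\begin{definition}[GPR cause \cite{BFPZ22}]
A scheduler $\sS$ is \emph{refuting} if
\[
\Prob^{\sS}_{\cM}(\Diamond\Cause)>0
\quad\text{and}\quad
\Prob^{\sS}_{\cM}(\Diamond\Eff\mid\Diamond\Cause)\leq\Prob^{\sS}_{\cM}(\Diamond\Eff).
\]
The set $\Cause$ is a \emph{GPR cause} for $\Eff$ if the following conditions hold.
\begin{description}
\item[(G)] No scheduler is refuting.
\item[(M)] Each $c\in\Cause$ satisfies $\Prob^{\sS}_{\cM}((\neg\Cause)\Until c)>0$ for some scheduler $\sS$.
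\end{description}
\end{definition}

\subsection{Simple properties and examples}

For $c\in\Cause$ let $w_c=\Prob^{\min}_{\cM,c}(\Diamond\Eff)$. The MDP $\MCause$ of \cite{BFPZ22} replaces the actions of each $c\in\Cause$ by a single one. This action leads to an effect state with probability $w_c$, and to a terminal non-effect state otherwise.

It is convenient to stop one step earlier. Let $\cN$ be $\cM$ with all cause states made terminal. We identify the schedulers of $\cN$ with those of $\MCause$, which has no choices left once $\Cause$ is reached. Define three nonnegative weights on the terminal states of $\cN$ by
\[
\bigl(p(u),\,e(u),\,t(u)\bigr)=
\begin{cases}
(1,\,w_u,\,w_u) & \text{if } u\in\Cause,\\
(0,\,1,\,0) & \text{if } u\in\Eff,\\
(0,\,0,\,0) & \text{otherwise.}
\end{cases}
\]
Then $p^{\sS}$, $e^{\sS}$ and $t^{\sS}$ are the probabilities of $\Diamond\Cause$, $\Diamond\Eff$ and $\Diamond\Cause\wedge\Diamond\Eff$ in $\MCause$. Hence $\sS$ is refuting in $\MCause$ iff
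\begin{equation}
\label{eq:refute}
p^{\sS}>0 \qquad\text{and}\qquad t^{\sS}-p^{\sS}e^{\sS}\leq 0. \tag{Ref}
\end{equation}
The last expression is the covariance of cause and effect. The following reduction is due to \cite{BFPZ22}, and we include a proof.

\begin{lemma}[Minimizing after the cause]
\label{lem:reduce}
If $\cM$ has a refuting scheduler, then so does $\MCause$. Conversely, each refuting MR-scheduler for $\MCause$ extends to a refuting scheduler for $\cM$ with two memory cells.
\end{lemma}

\begin{proof}
Let $\sS$ be a scheduler for $\cM$, and denote its restriction to $\cN$ by $\sS$ as well. The probabilities $p^{\sS}$ of $\Diamond\Cause$ and $y$ of $(\neg\Cause)\Until\Eff$ are the same in $\cM$ and $\MCause$. In either MDP, if $z$ is the probability of $\Diamond\Cause\wedge\Diamond\Eff$, the effect has probability $z+y$. So $\sS$ is refuting iff $p^{\sS}>0$ and $(1-p^{\sS})\,z\leq p^{\sS}y$.

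We have $z=t^{\sS}$ in $\MCause$. Conditioning on the path up to the first cause state gives $z\geq t^{\sS}$ in $\cM$. This proves the first claim. Equality holds if, on first reaching $\Cause$, the scheduler switches to an MD-scheduler that minimizes the effect probability from all states. One bit of memory records this switch, which proves the second claim. \qed
\end{proof}

\begin{example}[Mixing can refute \cite{BFPZ22}]
\label{ex:mix}
Let $\Cause=\{c\}$ with $w_c=\frac12$, and let $\init$ have two actions. Action $\alpha_0$ leads to $\Eff$. Action $\alpha_1$ leads to $c$ or to a terminal non-effect state, each with probability $\frac12$. The two deterministic choices give $(p,e,t)=(0,1,0)$ and $(\frac12,\frac14,\frac14)$, and neither satisfies \eqref{eq:refute}. Taking $\alpha_1$ with probability $\frac13$ gives $(\frac16,\frac34,\frac1{12})$, with covariance $-\frac1{24}$. \Ende
\end{example}

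\begin{example}[Mixtures need not be memoryless]
\label{ex:loop}
Suppose $\init$ has a self-loop and one other action, which leads to a terminal state $u$. An equal mixture of the two MD-schedulers reaches $u$ with probability $\frac12$. Every MR-scheduler reaches $u$ with probability $0$ or $1$. A proof of (R2) must therefore show that mixtures of this kind are not needed. \Ende
\end{example}

\subsection{Related work}
\label{sec:related}

The proof of (R1) in \cite{BFPZ22} relates the schedulers of an MDP to those of its MEC-quotient, characterizes the expected frequencies in the quotient by linear equations, and applies the PSPACE procedure for the existential theory of the reals \cite{Can88}. The journal version \cite{BPZ24} keeps the quotient and the frequencies. It places the resulting constraint system in NP, in the manner of Vavasis' theorem on quadratic programming \cite{Vav90}. For (R2), two further steps are taken in \cite{BFPZ22}. The decisions to stay in an end component are made deterministic one at a time, using convexity of a quadratic function. The resulting scheduler is then lifted from the quotient via an auxiliary finite-memory scheduler. The sign argument in our Lemma~\ref{lem:covariance} is a counterpart of their convexity step, needed here for one state only.

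The idea of Lemma~\ref{lem:adjacent} comes from the theory of constrained MDPs. Beutler and Ross \cite{BR85} handle a single constraint by a Lagrange multiplier and two deterministic policies. Sennott \cite{Sen93} obtains two policies that differ in at most one state, and Feinberg and Shwartz \cite{FS96} bound the randomization in discounted problems with several constraints. Letting the discount factor tend to $1$ while a deterministic policy stays fixed is a device of Blackwell \cite{Bla62}. We prove the version we need from Lemma~\ref{lem:bellman}. The contribution of this paper is to reduce the GPR condition to one linear constraint and to combine these ideas with the covariance argument. We are not aware of an earlier statement that one randomizing state suffices to refute a GPR cause.

\section{Checking the global probability-raising condition}
\label{sec:check}

We prove (R1) and (R2) in the following form.

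\begin{theorem}[Checking GPR causes]
\label{thm:check}
Deciding whether $\Cause$ is a GPR cause for $\Eff$ in $\cM$ is in $\mathrm{coNP}$, and hence in $\mathrm{PSPACE}$.
\end{theorem}

Call an MR-scheduler \emph{simple} if it is deterministic in all states but at most one, in which it chooses between two actions.

\begin{theorem}[Refuting schedulers]
\label{thm:witness}
Suppose (G) fails, as it does whenever $\Cause$ satisfies (M) but is not a GPR cause. Then $\MCause$ has a simple refuting MR-scheduler whose probabilities are rationals of size polynomial in the size of $\cM$. Moreover, $\cM$ has a refuting scheduler with two memory cells.
\end{theorem}

In the next two subsections all schedulers and weights belong to $\cN$, and ``refuting'' means \eqref{eq:refute}. Two MD-schedulers are \emph{adjacent} if they differ in at most one state.

\subsection{From arbitrary schedulers to two adjacent ones}
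\label{sec:adjacent}

\begin{lemma}[One linear constraint]
\label{lem:adjacent}
For all weights $f,g$ and every scheduler $\sS$, there are adjacent MD-schedulers $\sT_0,\sT_1$ and $\lambda\in[0,1]$ such that
\begin{equation}
\label{eq:mix}
(1-\lambda)f^{\sT_0}+\lambda f^{\sT_1}=f^{\sS}
\qquad\text{and}\qquad
(1-\lambda)g^{\sT_0}+\lambda g^{\sT_1}\geq g^{\sS}.
\end{equation}
\end{lemma}

\begin{proof}
We first fix $\beta<1$ and prove \eqref{eq:mix} for $f_\beta$ and $g_\beta$. For $\mu\in\mathbb{R}$, let $O_\mu$ be the set of MD-schedulers optimal for $g+\mu f$. It is nonempty by Lemma~\ref{lem:bellman}, so the sets
\[
L=\{\mu : f_\beta^{\sT}\leq f_\beta^{\sS}\text{ for some }\sT\in O_\mu\},
\qquad
R=\{\mu : f_\beta^{\sT}\geq f_\beta^{\sS}\text{ for some }\sT\in O_\mu\}
\]
cover $\mathbb{R}$. Both are closed. Indeed, there are finitely many MD-schedulers $\sT$, and for each of them $\sT\in O_\mu$ is a conjunction of non-strict affine inequalities in $\mu$. Every $\sT\in O_\mu$ satisfies
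\[
\mu\,(f_\beta^{\sT}-f_\beta^{\sS})\ \geq\ g_\beta^{\sS}-g_\beta^{\sT}\ \geq\ -2\|g\|,
\]
and $f_\beta^{\sT}-f_\beta^{\sS}$ takes only finitely many values. Hence $\mu\in R$ and $-\mu\in L$ for all large $\mu$. Since $\mathbb{R}$ is connected, there is some $\mu\in L\cap R$.

Take $\sT,\sT'\in O_\mu$ with $f_\beta^{\sT}\leq f_\beta^{\sS}\leq f_\beta^{\sT'}$, and change $\sT$ into $\sT'$ one state at a time. By Lemma~\ref{lem:bellman}, all intermediate schedulers lie in $O_\mu$. Along the way we meet adjacent $\sT_0,\sT_1\in O_\mu$ with $f_\beta^{\sT_0}\leq f_\beta^{\sS}\leq f_\beta^{\sT_1}$. Choose $\lambda\in[0,1]$ with $(1-\lambda)f_\beta^{\sT_0}+\lambda f_\beta^{\sT_1}=f_\beta^{\sS}$. By optimality,
\[
(1-\lambda)(g+\mu f)_\beta^{\sT_0}+\lambda\,(g+\mu f)_\beta^{\sT_1}\ \geq\ (g+\mu f)_\beta^{\sS}.
\]
The terms containing $f$ cancel, which leaves the required inequality for $g_\beta$.

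Now let $\beta\to1$. There are finitely many pairs $(\sT_0,\sT_1)$, and $[0,1]$ is compact. So along some sequence of discount factors tending to $1$, the pair is constant and $\lambda$ converges. The limit satisfies \eqref{eq:mix}. \qed
\end{proof}

\subsection{From two adjacent schedulers to a simple one}
\label{sec:covariance}

Given MD-schedulers $\sT_0,\sT_1$ and $\lambda\in[0,1]$, let $p_\lambda=(1-\lambda)p^{\sT_0}+\lambda p^{\sT_1}$, and define $e_\lambda$ and $t_\lambda$ in the same way. The covariance of this mixture is $Q(\lambda)=t_\lambda-p_\lambda e_\lambda$. Expanding the product gives the law of total covariance:
\begin{equation}
\label{eq:cov}
Q(\lambda)=(1-\lambda)\,Q(0)+\lambda\,Q(1)+\lambda(1-\lambda)\,D,
\qquad D=(p_1-p_0)(e_1-e_0).
\end{equation}
Thus mixing lowers the covariance only if one scheduler favors the cause and the other favors the effect, as in Example~\ref{ex:mix}. The next proof shows that this excludes the situation of Example~\ref{ex:loop}.

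\begin{lemma}[Realizing a refuting mixture]
\label{lem:covariance}
Let $\sT_0,\sT_1$ be adjacent, and suppose $p_\lambda>0$ and $Q(\lambda)\leq0$ for some $\lambda\in[0,1]$. Then there is a simple refuting MR-scheduler with rational probabilities of polynomial size.
\end{lemma}

\begin{proof}
We may assume that neither $\sT_0$ nor $\sT_1$ is refuting. Then $0<\lambda<1$, and the two schedulers differ in exactly one state $s$.

\smallskip\noindent\emph{Choosing the mixture.}
Let $i\in\{0,1\}$. If $p_i>0$, then $Q(i)>0$ by assumption. If $p_i=0$, then $t_i=0$ and so $Q(i)=0$. The first case occurs at least once, since $p_\lambda>0$. Therefore $Q(\lambda)\leq0$ and \eqref{eq:cov} force
\[
D<0.
\]
So $Q$ is a strictly convex parabola. As $Q(\lambda)\leq\min\{Q(0),Q(1)\}$, its vertex
\[
\lambda^*=\frac12+\frac{Q(1)-Q(0)}{2D}
\]
lies in $(0,1)$. It follows that $p_{\lambda^*}>0$ and $Q(\lambda^*)\leq Q(\lambda)\leq 0$.

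\smallskip\noindent\emph{Realizing it without memory.}
For $x\in[0,1]$, let $\sU_x$ choose $\sT_1(s)$ with probability $x$ and $\sT_0(s)$ with probability $1-x$ in $s$, and agree with both schedulers elsewhere. Let $u$ be a terminal state. Starting in $\init$, let $b$ be the probability of reaching $s$, and $a(u)$ that of reaching $u$ without visiting $s$. Neither depends on $x$. Starting in $s$, let $q_x$ be the probability under $\sU_x$ of never returning to $s$, and $d_x(u)\leq q_x$ that of reaching $u$ without returning to $s$. Both are affine in $x$, because only the first choice in $s$ affects these events. Summing over the number of returns to $s$ gives
\begin{equation}
\label{eq:renewal}
\Prob^{\sU_x}_{\cN}(\Diamond u)=
\begin{cases}
a(u)+b\cdot d_x(u)/q_x & \text{if } q_x>0,\\
a(u) & \text{if } q_x=0.
\end{cases}
\end{equation}
If $q_0=0$, then $\sT_1=\sU_1$ reaches every terminal state with at least the same probability as $\sT_0=\sU_0$. As the weights $p$ and $e$ are nonnegative, this gives $p_1\geq p_0$ and $e_1\geq e_0$, contradicting $D<0$. So $q_0>0$, and symmetrically $q_1>0$. Put
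\[
x=\frac{\lambda^*q_0}{\lambda^*q_0+(1-\lambda^*)\,q_1}.
\]
Then $xq_1/q_x=\lambda^*$ and $(1-x)q_0/q_x=1-\lambda^*$, so
\[
\frac{d_x(u)}{q_x}=(1-\lambda^*)\,\frac{d_0(u)}{q_0}+\lambda^*\,\frac{d_1(u)}{q_1}.
\]
By \eqref{eq:renewal}, the values of $p,e,t$ under $\sU_x$ are $p_{\lambda^*},e_{\lambda^*},t_{\lambda^*}$. Hence $\sU_x$ is refuting.

Finally, $x$ is a fixed rational expression in the eight numbers $p_i,e_i,t_i,q_i$ with $i\in\{0,1\}$. These are computable in polynomial time from the values $w_c$ and the Markov chains induced by $\sT_0$ and $\sT_1$. So $x$ has polynomial size. \qed
\end{proof}

\subsection{Proofs of the theorems}

\paragraph{\bf Memory requirements (Proof of Theorem~\ref{thm:witness}).}
By Lemma~\ref{lem:reduce}, some scheduler $\sS$ for $\cN$ satisfies \eqref{eq:refute}. The covariance becomes linear once the probability of the cause is fixed. We therefore apply Lemma~\ref{lem:adjacent} to the weights
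\[
f=p \qquad\text{and}\qquad g=p^{\sS}\cdot e-t,
\]
where $p^{\sS}$ is a constant. We obtain adjacent $\sT_0,\sT_1$ and $\lambda\in[0,1]$ with $p_\lambda=p^{\sS}>0$ and
\[
-Q(\lambda)\ =\ p^{\sS}e_\lambda-t_\lambda\ \geq\ p^{\sS}e^{\sS}-t^{\sS}\ \geq\ 0.
\]
Lemma~\ref{lem:covariance} provides the simple refuting scheduler for $\MCause$. Lemma~\ref{lem:reduce} extends it to a refuting scheduler for $\cM$ with two memory cells. \qed

\paragraph{\bf Complexity (Proof of Theorem~\ref{thm:check}).}
We describe an NP procedure for the complement. Test (M) by graph search, and accept if it fails. Otherwise compute the values $w_c$, guess a simple MR-scheduler for $\cN$ with probabilities of polynomial size, and accept if it satisfies \eqref{eq:refute}. This last test takes polynomial time, since it concerns a finite Markov chain. If it succeeds, (G) fails by Lemma~\ref{lem:reduce}. If (G) fails, some guess succeeds by Theorem~\ref{thm:witness}. \qed

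\begin{remark}[Randomization and memory]
The remaining randomization cannot be removed, by Example~\ref{ex:mix}. Neither can the second memory cell: \cite[Section 3.1]{BFPZ22} exhibits an MDP that has a refuting scheduler but no memoryless one. \Ende
\end{remark}

\section{Conclusion}

The complexity bound and the memory bound for GPR causes have a common source. Fixing the probability of the cause leaves a linear problem with one constraint, for which two adjacent deterministic schedulers suffice. Mixing them helps only if they move the probabilities of cause and effect in opposite directions, and in that case the mixture needs no memory.

\smallskip\noindent\emph{Future directions.}
The argument bounds the size of a refuting scheduler but does not find one in polynomial time, as there may be exponentially many adjacent pairs. It leaves open whether checking GPR causes is in P or coNP-hard.

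\appendix
\section{Omitted proof of Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:bellman}]
Since $\beta<1$, the contraction principle gives a function $v\colon S\to\mathbb{R}$ with $v=r$ on $\Term$ and
\[
v(s)=\max_{\alpha\in\Act(s)}\ \beta\sum_{s'\in S}P(s,\alpha,s')\,v(s')
\qquad\text{for } s\notin\Term.
\]
Let $A(s)$ be the set of maximizing actions. Run a scheduler $\sS$ from $s$ for $n$ steps or until a terminal state is reached. Let $m\leq n$ be the number of steps taken and $s_m$ the last state. By induction on $n$, the expectation of $\beta^m v(s_m)$ is at most $v(s)$, with equality if $\sS$ uses only maximizing actions. Letting $n\to\infty$ gives $r^{\sS}_\beta(s)\leq v(s)$, again with equality in that case. So every MD-scheduler choosing from the sets $A(s)$ is optimal, with values $v$. Conversely, an optimal MD-scheduler $\sT$ has values $v$. Conditioning on its first step gives $v(s)=\beta\sum_{s'}P(s,\sT(s),s')\,v(s')$, that is, $\sT(s)\in A(s)$. \qed
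\end{proof}

\end{document}
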